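\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{exam}[theor]{Example}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{fact}[theor]{Fact}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathrm}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mbW}{\mathbf{W}}
\newcommand{\mbY}{\mathbf{Y}}
\newcommand{\mbbE}{\mathbb{E}}
\newcommand{\mbbF}{\mathbb{F}}
\newcommand{\mbbP}{\mathbb{P}}
\newcommand{\mbbN}{\mathbb{N}}
\newcommand{\mbbR}{\mathbb{R}}
\newcommand{\mbbZ}{\mathbb{Z}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\co}{\mathrm{co}}
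\newcommand{\ex}{\mathrm{ex}}

\title[Convergence and robust oscillation]
{Convergence and robust oscillation in undirected graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In statistical relational artificial intelligence a single parametrized graphical model defines a probability distribution for every domain size $n$. Inference on large domains, and the transfer of learned parameters between domains, rely on the probabilities of queries having limits as $n\to\infty$. For directed models such limits are known to exist in great generality. We determine when they exist generically for the main undirected models, Markov logic networks.

Let the soft constraints be quantifier-free with $k$ variables and multiply the weights by $n^{\gamma-k}$, so that $\gamma=k$ gives the standard semantics. If $k\le 2$ or $\gamma<2$ then, for every signature and almost all weights, admissible aggregation functions can be asymptotically eliminated and a convergence law holds. If $k\ge3$ and $\gamma\ge2$ then there are a signature and a nonempty {\em open} set of weights for which even a conjunction of ground literals has no limit probability. So no small change of the weights restores convergence, and neither does a rescaling that leaves the weights a nonvanishing influence on individual ground atoms.

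We also prove that, under the standard semantics, ground queries about $k$ individuals converge for almost all weights, and that for $k\ge3$ this fails for $k+1$ individuals. Domain-size aware networks with two variables converge for all weights, while those with three variables can fail to converge on an open set of weights. Whether a given network satisfies a convergence law is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Markov logic networks}

Markov logic networks, introduced by Richardson and Domingos \cite{RD}, are the best known undirected models of statistical relational AI. Such a network is a list of weighted formulas, and a possible world becomes more likely the more often it satisfies the formulas of positive weight. We represent possible worlds by the set $\mbW_n$ of all structures with domain $[n]=\{1,\ldots,n\}$ for a finite relational signature $\sigma$. We write $|\varphi(\mcA)|$ for the number of tuples that satisfy $\varphi$ in $\mcA$.

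\begin{defin}\label{MLN}{\rm
A {\em Markov logic network (MLN)} over $\sigma$ is a finite list of pairs $(\varphi_i,w_i)$, where the {\em soft constraint} $\varphi_i$ is a quantifier-free formula and the {\em weight} $w_i$ is a real number. Under the {\em standard semantics}, the probability of $\mcA\in\mbW_n$ is proportional to $\exp\big(\sum_i w_i|\varphi_i(\mcA)|\big)$.
}\end{defin}

\begin{exam}{\bf (Common soft constraints)} {\rm
The constraint $(R(x,y)\wedge S(x))\to S(y)$, which says that friends of smokers smoke, has two variables. The constraint $(R(x,y)\wedge R(y,z))\to R(x,z)$, which says that friends of friends are friends, has three. We will see that the step from two to three variables is decisive.
}\end{exam}

\subsection{Logic}

The simplest queries are the {\em ground queries} $\theta(1,\ldots,N)$, where $\theta$ is quantifier-free and $1,\ldots,N$ are individuals of the domain. At the other end is the probability logic with aggregation functions, $PLA$, of Koponen and Weitkämper \cite{KW1}. With their {\em admissible} aggregation functions, which include maximum, minimum and the arithmetic and geometric means, it properly extends first-order logic. Our main positive result is proved for this logic, and our negative results hold already for ground queries.

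\subsection{Rescaled weights}

Under the standard semantics the influence of a weight on a single ground atom may grow with $n$, and the limit of a probability may then be independent of the weight \cite{Poole}. It has therefore been proposed to let the weights depend on $n$, as in adaptive MLNs \cite{JBB} and domain-size aware MLNs \cite{Mit}. We multiply the weight of a soft constraint with $k$ variables by $n^{\gamma-k}$. Then $\gamma=k$ is the standard semantics, $\gamma=1$ is the domain-size aware scaling of constraints that contain a unary atom, and $\gamma=2$ is the domain-size aware scaling of constraints built from binary atoms. The scaling $\gamma=2$ is also that of dense exponential random graph models \cite{CD}.

\subsection{Problems and results}

For a noncritical lifted Bayesian network, admissible aggregation functions can be asymptotically eliminated and the values of queries converge in distribution \cite{KW1}. A critical network can be made noncritical by an arbitrarily small change of its parameters. The corresponding question for undirected models is this: {\em does an MLN satisfy a convergence law once exceptional weights are avoided, if necessary after rescaling?}

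Our main result, Theorem~\ref{dichotomy}, answers the question for every $k$ and every $\gamma$. If $k\le2$ or $\gamma<2$, then asymptotic elimination and the convergence law hold for almost all weights. If $k\ge3$ and $\gamma\ge2$, then there is an open set of weights for which a ground query has no limit probability. The set is open in the space of {\em all} weighted constraints with $k$ variables, so the failure persists when further constraints with small weights are added. For $\gamma>2$, one existential sentence is almost surely true along one residue class of domain sizes and almost surely false along another (Theorem~\ref{oscillation}).

Three further results complete the picture. Under the standard semantics, for $k\ge3$, the largest number of individuals for which ground queries always converge generically is exactly $k$ (Theorem~\ref{size of queries}). Domain-size aware MLNs with two variables satisfy a convergence law for {\em all} weights, while three variables suffice for failure on an open set (Theorem~\ref{domain aware}). Finally, convergence is undecidable (Theorem~\ref{undecidable}).

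The reason for the oscillation is as follows. We construct a network whose likely worlds are close to balanced blow-ups of one of two finite structures. Counting small configurations cannot tell these structures apart, so no perturbation of the weights favours one of them at leading order. What decides between them is how well $n$ elements can be divided into their $q$ classes, and this depends on $n$ modulo $q$. For $\gamma=2$ the effect on the logarithm of the partition function is of constant order, while that logarithm has order $n^2$. The main technical task is to prove that all larger contributions cancel.

\subsection{Related work}

Convergence laws for directed models were proved by Jaeger \cite{Jae}, Koponen \cite{Kop20}, and Koponen and Weitkämper \cite{KW1,KW2}. For logics with aggregation on binomial random graphs see \cite{ABL,BZ}.

Much less is known about MLNs. Limits of particular atomic queries are computed in \cite{Poole,Mit,Wei}. Koponen \cite{KopMLN} treats, among other things, the signature with one unary symbol, and asks what general patterns govern MLNs and their rescalings. The work closest to ours is by Tousinejad and Koponen \cite{TK}, who classify the MLNs whose soft constraints are Boolean combinations of $P(x)$, $P(y)$ and $R(x,y)$. They show that a first-order zero-one law, a mere convergence law and non-convergence all occur, at weights arbitrarily close to each other, and that scaling by $1/n$ always gives a zero-one law. Their non-convergent networks show that `almost all' cannot be dropped from our positive theorem. We know of no earlier example of non-convergence on an open set of weights, and of no earlier convergence law for all two-variable MLNs with generic weights.

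For exponential random graphs, Chatterjee and Diaconis \cite{CD} prove concentration near the maximizers of a variational problem. This does not tell how probability is shared between several maximizers, which is the issue here.

Our two finite structures are a variant of those of Cai, Fürer and Immerman \cite{CFI}. Lemma~\ref{counting} is an instance of the known connection between bijective games \cite{Hel} and counting maps from graphs of small tree-width \cite{Dvo}. The proof of Proposition~\ref{defect weight} starts from a form of the Kirkwood--Salsburg equations \cite{Rue}. Related expansions have been applied to exponential random graphs with small weights by Yin \cite{Yin}, and to nearly bipartite graphs by Jenssen, Perkins and Potukuchi \cite{JPP}.

\subsection{Organization}

Section~\ref{Preliminaries} fixes notation and lists the known results that we use. Section~\ref{PLA} recalls $PLA$ and a criterion for asymptotic elimination. Section~\ref{models} defines the distributions and Section~\ref{results} states the results. The positive parts are proved in Section~\ref{positive} and the negative parts in Section~\ref{negative}.

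\section{Preliminaries}\label{Preliminaries}

\noindent
Signatures are finite, relational and nonempty, and arities are positive. A {\em $k$-type} is a complete atomic $\sigma$-type in $x_1,\ldots,x_k$. It is {\em proper} if it says that the variables are distinct. The set of $k$-types is $T_k(\sigma)$, and $\tp_\mcA(\bar a)$ is the type of $\bar a$ in $\mcA$. The {\em cell} of a nonempty set $S\subseteq[n]$ consists of the truth values of the ground atoms whose set of arguments is exactly $S$. Thus a structure is the family of its cells, and the cell of $\{a\}$ is the 1-type of $a$.

We write $(x)_j=x(x-1)\cdots(x-j+1)$ and let $|u|$ be the Euclidean norm. An event holds {\em with high probability (w.h.p.)} if its probability tends to 1 as $n\to\infty$. Besides standard tools such as the Azuma--Hoeffding inequality, we use the following.

\begin{fact}\label{facts}
\begin{enumerate}
\item[(a)] \cite{McD} If $Y$ is a function of independent random variables and changing the $i$th variable changes $Y$ by at most $c_i$, then $0\le\log\mbbE e^{Y-\mbbE Y}\le\frac18\sum_ic_i^2$.
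\item[(b)] \cite[Sections 24--25]{Roc} A convex function on $\mbbR^d$ is differentiable almost everywhere. If it is a pointwise limit of differentiable convex functions, then their gradients converge wherever it is differentiable.
\item[(c)] \cite{ES} For $q\ge3$ and $d>1-\frac1{q-1}$ there is $c>0$ such that, for large $n$, every graph with $n$ vertices and at least $dn^2/2$ edges has at least $cn^q$ cliques of size $q$.
\item[(d)] \cite[Chapter 7]{AGV} Let $\Phi\le0$ be real analytic on an open subset of $\mbbR^d$, and let $\chi$ be smooth with compact support in this set. As $n\to\infty$, $\int\chi e^{n\Phi}$ has an asymptotic expansion in the functions $n^{-a}(\log n)^b$, where $a$ ranges over a discrete set of nonnegative rationals and $b\in\{0,\ldots,d-1\}$.
\end{enumerate}
\end{fact}

\section{Probability logic with aggregation functions}\label{PLA}

\noindent
We recall the notions of \cite{KW1}. An {\em aggregation function} maps $l$-tuples of finite nonempty sequences from $[0,1]$ to $[0,1]$ and is invariant under reordering each sequence. Formulas of $PLA(\sigma)$ take values $\mcA(\varphi(\bar a))\in[0,1]$. They are built from constants and atomic formulas by the connectives
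\[
1-x,\quad \min(x,y),\quad\max(x,y),\quad\min(1,1-x+y),\quad xy+(1-x)z,
\]
of which the first four are written $\neg,\wedge,\vee,\to$, and by aggregations $F(\varphi_1,\ldots,\varphi_l:\bar y:p^=(\bar x,\bar y))$. Here $p^=$ specifies all equalities and inequalities between the variables. The value of the aggregation at $\bar a$ is $F(\bar r_1,\ldots,\bar r_l)$, where $\bar r_i$ lists the values of $\varphi_i(\bar a,\bar b)$ for all $\bar b$ with $p^=(\bar a,\bar b)$. It is 0 if there is no such $\bar b$.

\begin{defin}{\bf (Admissibility)} {\rm
Sequences $\bar r_n$ of strictly increasing length are {\em convergence testing}, with distinct points $c_1,\ldots,c_s$ and proportions $\alpha_1,\ldots,\alpha_s$ as parameters, if their entries approach $\{c_1,\ldots,c_s\}$ uniformly and the proportion of entries near $c_j$ tends to $\alpha_j$. For tuples of sequences this is required of each component. An aggregation function is {\em admissible} if it is continuous on arguments of fixed lengths, and the difference of its values tends to 0 along any two convergence testing sequences with the same parameters and positive proportions. We let $aPLA(\sigma)$ be the set of formulas with only admissible aggregation functions.
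}\end{defin}

\begin{defin}{\rm
Let $\mbbP_n$ be a distribution on $\mbW_n$ for each $n$. The sequence $(\mbbP_n)$ has {\em asymptotic elimination} if for every $\varphi(\bar x)\in aPLA(\sigma)$ there is an aggregation-free $\psi(\bar x)$ such that $\max_{\bar a}|\mcA(\varphi(\bar a))-\mcA(\psi(\bar a))|\to0$ in probability. It satisfies the {\em convergence law} if $\mcA(\varphi(\bar a))$ converges in distribution for every $\varphi(\bar x)\in aPLA(\sigma)$ and every fixed $\bar a$.
}\end{defin}

\noindent
As max and min are admissible, asymptotic elimination implies the zero-one law for first-order sentences, and the convergence law implies that every first-order query has a limit probability.

\begin{defin}{\bf (Saturation)} {\rm
The sequence $(\mbbP_n)$ is {\em saturated} if for every proper type $p(\bar x,y)$, with $\bar x$ possibly empty, there is a {\em frequency} $\alpha_p\ge0$ such that the following holds w.h.p., for every $\varepsilon>0$. If $\bar a$ realizes $p\uhr\bar x$, then the number of $b$ such that $\bar ab$ realizes $p$ is within $\varepsilon n$ of $\alpha_pn$, and it is 0 if $\alpha_p=0$.
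}\end{defin}

\noindent
The next lemma isolates the elimination argument of \cite[Section 7]{KW1}. In it, $n$ may range over any infinite set.

\begin{lem}\label{elimination}
If $(\mbbP_n)$ is saturated and each $\mbbP_n$ is invariant under permutations of $[n]$, then $(\mbbP_n)$ has asymptotic elimination and satisfies the convergence law. The limit distribution of $\mcA(\varphi(\bar a))$ depends only on $\varphi$, $\bar a$ and the frequencies.
\end{lem}

\noindent{\bf Proof.}
Choose $\mbY_n\subseteq\mbW_n$ with $\mbbP_n(\mbY_n)\to1$ on which the saturation condition holds with an error tending to 0, for a number of variables tending to infinity. For a type $p$, let $\pi(p)$ be the product of the frequencies obtained by introducing its distinct elements one at a time. Suppose that $\mcA\in\mbY_n$, that $\bar a$ realizes $p(\bar x)$, and that $p'(\bar x,\bar y)\supseteq p$ adds $d$ new elements. For large $n$ we have $\pi(p)>0$, and $\bar a$ has $(\pi(p')/\pi(p)+o(1))n^d$ extensions realizing $p'$, and none if $\pi(p')=0$.

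We show by induction on $\varphi$ that for $\pi(p)>0$ there is a number $c(\varphi,p)$, determined by the frequencies, such that $\mcA_n(\varphi(\bar a_n))\to c(\varphi,p)$ whenever $\bar a_n$ realizes $p$ in $\mcA_n\in\mbY_n$. Atomic formulas are clear. Connectives and aggregations over no new elements follow by continuity, and an aggregation whose $p^=$ contradicts $p$ has value 0. In the remaining case the arguments of $F$ are convergence testing by the induction hypothesis, with positive proportions and with parameters that do not depend on the choice of $\mcA_n,\bar a_n$. Comparing with a subsequence along which $F$ converges, admissibility shows that the values of $F$ converge to a number determined by the parameters.

Since $\mcA_n$ and $\bar a_n$ were arbitrary, the convergence is uniform, so we can take $\psi=\bigwedge_{\pi(p)>0}(p\to c(\varphi,p))$. By invariance, a fixed tuple with the equalities of $p$ realizes $p$ with probability tending to $\pi(p)$. This gives the convergence law.
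\hfill$\square$

\section{Undirected models and induced sequences of distributions}\label{models}

\noindent
A quantifier-free formula is a disjunction of types, and a formula with fewer than $k$ variables can be padded with conjuncts $x_j=x_1$ without changing its number of solutions. So the MLNs with at most $k$ variables per constraint are parametrized by one weight for each $k$-type.

\begin{defin}{\bf (Scaled distributions)} {\rm
For $w\in\mbbR^{T_k(\sigma)}$ and $\mcA\in\mbW_n$ let
\[
W_w(\mcA)=\sum_{\bar a\in[n]^k}w(\tp_\mcA(\bar a)).
\]
For $\gamma\in\mbbR$, let $\mbbP_n^{w,\gamma}$ be the distribution on $\mbW_n$ proportional to $\exp(n^{\gamma-k}W_w)$.
}\end{defin}

\noindent
`Almost all $w$' refers to Lebesgue measure. Adding a constant to all weights changes nothing, so our results also hold if weights are required to be positive.

\begin{defin}{\bf (Domain-size aware semantics \cite{Mit})} {\rm
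Consider an MLN in which every $\varphi_i$ contains a relation symbol. Let $k_i$ be the number of variables of $\varphi_i$ and $r_i$ the least number of distinct variables in a relational atom of $\varphi_i$. Under the {\em domain-size aware semantics}, the probability of $\mcA\in\mbW_n$ is proportional to $\exp\big(\sum_iw_in^{r_i-k_i}|\varphi_i(\mcA)|\big)$.
}\end{defin}

\section{The main results}\label{results}

\begin{theor}\label{dichotomy}{\bf (Dichotomy)}
Let $k\ge1$ and $\gamma\in\mbbR$.
\begin{enumerate}
\item[(i)] If $k\le2$ or $\gamma<2$ then, for every $\sigma$ and almost all $w\in\mbbR^{T_k(\sigma)}$, the sequence $(\mbbP_n^{w,\gamma})$ has asymptotic elimination and satisfies the convergence law.
\item[(ii)] If $k\ge3$ and $\gamma\ge2$, then there are a signature $\sigma$ of binary symbols, a conjunction of literals $\theta(x_1,\ldots,x_N)$ and a nonempty open set of $w\in\mbbR^{T_k(\sigma)}$ for which $\mbbP_n^{w,\gamma}(\theta(1,\ldots,N))$ does not converge.
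\end{enumerate}
\end{theor}

\noindent
Part (ii) comes from a statement which is uniform in the weights and in their scale. Both may therefore depend on $n$.

\begin{theor}\label{oscillation}{\bf (Robust oscillation)}
Let $k\ge3$. There are a signature $\sigma$ of binary symbols, a nonempty open set $B\subseteq\mbbR^{T_k(\sigma)}$, a conjunction of literals $\theta(x_1,\ldots,x_N)$, a sentence $\psi\in PLA(\sigma)$ whose only aggregation function is the arithmetic mean, an integer $q$ and a number $c>0$ with the following property. For every $\varepsilon>0$ there are $\beta_0$ and $n_0$ such that, if $w\in B$, $\beta\ge\beta_0$, $n\ge n_0$ and $\mbbP$ is the distribution on $\mbW_n$ proportional to $\exp(\beta n^{2-k}W_w)$, then
\begin{align*}
&\mbbP(\theta(1,\ldots,N))>2c\ \text{ and }\ \mbbP(\psi\text{ has value }1)>1-\varepsilon &&\text{if } n\equiv N \pmod q,\\
&\mbbP(\theta(1,\ldots,N))<c\ \text{ and }\ \mbbP(\psi\text{ has value }0)>1-\varepsilon &&\text{if } n\equiv 3N \pmod q.
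\end{align*}
If $\beta\ge3\log n$, then the same holds with the first-order sentence $\exists\bar x\,\theta(\bar x)$ in place of $\psi$.
\end{theor}

\noindent
Before stating the other results we derive a corollary, which contains Theorem~\ref{dichotomy}(ii).

\begin{cor}\label{rescaling}{\bf (Arbitrary rescalings)}
Let $k\ge3$, let $s(n)>0$ for all $n$, and let $\mbbP_n$ be proportional to $\exp(s(n)W_w)$. If $s(n)n^{k-2}\to0$, then every ground atom with at least two distinct arguments has limit probability $1/2$, whatever $w$ is. If $\liminf s(n)n^{k-2}>0$ and $\sigma,\theta$ are as in Theorem~\ref{oscillation}, then $\mbbP_n(\theta(1,\ldots,N))$ fails to converge for a nonempty open set of $w$.
\end{cor}

\noindent{\bf Proof.}
Changing such an atom changes $W_w$ by $O(n^{k-2})$, which gives the first claim. For the second, choose $M$ with $Ms(n)n^{k-2}\ge\beta_0$ for all large $n$, and take the open set $MB$.
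\hfill$\square$

\begin{theor}\label{size of queries}{\bf (The size of convergent queries)}
Consider the standard semantics $\mbbP_n^{w,k}$.
\begin{enumerate}
\item[(i)] For every $k$, every $\sigma$ and almost all $w\in\mbbR^{T_k(\sigma)}$, every ground query about at most $k$ individuals has a limit probability.
\item[(ii)] For every $k\ge3$ there are $\sigma$ and a ground query about $k+1$ individuals which has no limit probability for a nonempty open set of $w\in\mbbR^{T_k(\sigma)}$.
\end{enumerate}
\end{theor}

\begin{theor}\label{domain aware}{\bf (Domain-size aware networks)}
Consider the domain-size aware semantics.
\begin{enumerate}
\item[(i)] If $r_i\in\{1,k_i\}$ for all $i$, then the convergence law holds for all weights. In particular it holds whenever all soft constraints have at most two variables.
\item[(ii)] There are soft constraints with three variables and a ground query which has no limit probability for a nonempty open set of weights.
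\end{enumerate}
\end{theor}

\begin{theor}\label{undecidable}{\bf (Undecidability)}
Consider MLNs with integer weights and unary relation symbols, under the standard semantics. No algorithm separates those that satisfy the first-order zero-one law from those in which some ground atom has no limit probability.
\end{theor}

\section{Asymptotic elimination and convergence}\label{positive}

\noindent
In this section $\Delta$ is the simplex of probability vectors on $T_1(\sigma)$, $\mr{Ent}$ is the entropy function on $\Delta$, and $\xi(\mcA)\in\Delta$ lists the proportions of the 1-types in $\mcA$. For Theorem~\ref{dichotomy}(i) we show that $\xi(\mcA)$ converges and that the larger cells behave almost independently. We must also show that 1-types of vanishing proportion do not occur at all, since max and min would detect them.

\begin{lem}\label{generic}
Let $f$ be continuous on $\Delta$ and let $f_h(\xi)=f(\xi)+\langle h,\xi\rangle$. For almost all $h$, the function $f_h$ has a unique maximizer $\xi^*$ on $\Delta$. If $f$ is a polynomial then, for almost all $h$, also
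\begin{equation}\label{strict}
\partial_jf_h(\xi^*)<\partial_if_h(\xi^*)\quad\text{whenever }\xi_j^*=0<\xi_i^*.
\end{equation}
\end{lem}

\noindent{\bf Proof.}
Let $I$ be a nonempty set of coordinates. The maximum of $f_h$ on the face spanned by $I$ is a convex function of $h\uhr I$, and every maximizer is a subgradient of it. By Fact~\ref{facts}(b) the maximizer $\xi^I$ on this face is unique for almost all $h\uhr I$. If $\xi^*$ has support $I$, then $\xi^*=\xi^I$ and optimality gives~\eqref{strict} with $\le$. Equality for some $j\notin I$ and $i\in I$ determines $h_j$ as a function of $h\uhr I$, so it holds on a null set.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{dichotomy}(i).}
By Lemma~\ref{elimination} it suffices to prove saturation. Let $H=n^{\gamma-k}W_w$. In each of two cases we associate a polynomial $f$ with $w$. Replacing $w(p)$ by $w(p)+h(p\uhr x_1)$ will add $\langle h,\xi\rangle$ to $f$ on $\Delta$. So by Lemma~\ref{generic} and Fubini's theorem we may assume that $f$ and $f+\mr{Ent}$ have unique maximizers and that $f$ satisfies~\eqref{strict}.

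{\em Case 1: $\gamma<2$ or $k=1$.} Changing the cell of a set of size $r\ge2$ changes $H$ by $O(n^{\gamma-r})$, and not at all if $r>k$. Hence, conditioned on all other cells, such a cell is uniformly distributed up to an error $o(1)$. Fix a tuple $\bar a$. For $b\notin\rng(\bar a)$ consider the family of cells of the sets $S\cup\{b\}$ with $\emptyset\ne S\subseteq\rng(\bar a)$. These families are disjoint for different $b$. We reveal the 1-types and then the families one by one. The Azuma--Hoeffding inequality and a union bound show that w.h.p., for each proper $p(\bar x,y)$ and all $\bar a$ realizing $p\uhr\bar x$,
\begin{equation}\label{extensions}
|\{b:\bar ab\text{ realizes }p\}|=\big(\kappa_p\,\xi(\mcA)_{p\uhr y}+o(1)\big)n,
\end{equation}
where $1/\kappa_p$ is the number of possible values of such a family.

Let $f(\xi)=\kappa\sum_{p}w(p)\prod_{l=1}^k\xi_{p\uhr x_l}$, where $p$ ranges over proper $k$-types and $1/\kappa$ is the number of them with given 1-types. Fix the 1-types, with proportions $\xi$, and let the other cells be uniform and independent. Then $\mbbE H=n^\gamma(f(\xi)+o(1))$. By Fact~\ref{facts}(a) also $\log\mbbE e^H=n^\gamma(f(\xi)+o(1))$, since the sum of squared influences is $O(n^{2\gamma-2})$, and is 0 if $k=1$. There are $\exp(n\,\mr{Ent}(\xi)+O(\log n))$ assignments of 1-types with proportions $\xi$. Hence $\xi(\mcA)$ converges in probability to the maximizer $\xi^*$ of $\mr{Ent}$ if $\gamma<1$, of $f+\mr{Ent}$ if $\gamma=1$, and of $f$ if $\gamma>1$.

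If $\gamma\le1$ then all $\xi_j^*$ are positive, as $\mr{Ent}$ has infinite slope at the boundary, and~\eqref{extensions} gives saturation. Let $\gamma>1$ and $\xi_j^*=0<\xi_i^*$. Suppose that $\mcA$ satisfies~\eqref{extensions}, that $\xi(\mcA)=\xi^*+o(1)$ and that $b$ has 1-type $j$. Changing the 1-type of $b$ to $i$ raises $H$ by
\[
n^{\gamma-1}\big(\partial_if(\xi^*)-\partial_jf(\xi^*)+o(1)\big)\ge cn^{\gamma-1}
\]
for some $c>0$. For fixed $b$ this operation is injective. So $j$ is realized with probability at most $o(1)+n\exp(-cn^{\gamma-1})$, and saturation follows.

{\em Case 2: $k=2$ and $\gamma\ge2$.} Let $s=n^{\gamma-2}$ and $\tilde w(p)=w(p)+w(p')$, where $p'$ is $p$ with its variables exchanged. Given the 1-types, the other cells are independent. Those of sets of size at least 3 are uniform. A pair with 1-types $i,j$ has type $p$ with probability $e^{s\tilde w(p)}/Z_{ij}(s)$, where $Z_{ij}(s)$ sums the numerators over the proper 2-types with these 1-types. These probabilities converge. If one tends to 0, then $\gamma>2$ and it is $O(e^{-cs})$, so w.h.p.\ the type is not realized.

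Let $Q_{ij}=\lim_n s^{-1}\log Z_{ij}(s)$ and $f(\xi)=\frac12\sum_{i,j}Q_{ij}\xi_i\xi_j$. The total weight of an assignment of 1-types is the product of one factor $Z_{ij}(s)$ for each pair and one factor $e^{O(s)}$ for each element. It therefore equals $\exp(n^\gamma(f(\xi)+o(1)))$, and changing one 1-type from $j$ to $i$ multiplies it by $\exp(n^{\gamma-1}(\partial_if(\xi)-\partial_jf(\xi)+o(1)))$. As in Case~1, $\xi(\mcA)$ converges to the maximizer $\xi^*$ of $f$, and w.h.p.\ no $j$ with $\xi^*_j=0$ is realized. Hoeffding's inequality now gives saturation, with $\alpha_p$ equal to $\xi^*_{p\uhr y}$ times the limit probabilities of the other cells that involve $y$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{size of queries}(i).}
Let $Y_n(w)=\log\mbbE e^{W_w}$, with expectation under the uniform distribution. Let $X$ be the family of cells of sets of size less than $k$. It has $2^{O(n^{k-1})}$ possible values, and tuples with repetitions contribute $O(n^{k-1})$ to $W_w$. Integrating over the independent cells of the $k$-sets gives
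\[
Y_n(w)=\max_X\sum_{|S|=k}g_w(X\uhr S)+O(n^{k-1})
\]
for an isomorphism invariant function $g_w$. The maximal average of $g_w(X\uhr S)$ is nonincreasing in $n$, because an average over $[n+1]$ is a mean of averages over $n$-element subsets. So the convex functions $n^{-k}Y_n$ converge pointwise, and by Fact~\ref{facts}(b) their gradients converge for almost all $w$. For a proper type $p$, the derivative with respect to $w(p)$ is $n^{-k}(n)_k\,\mbbP_n^{w,k}(p(1,\ldots,k))$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{domain aware}(i).}
Every grounding of a constraint with $r_i=k_i\ge2$ involves only one cell. So these constraints define a distribution $\nu$ under which the cells are independent, with positive probabilities that do not depend on $n$. Our distribution is proportional to $e^H\nu$, where $H=\sum_{r_i=1}w_in^{1-k_i}|\varphi_i(\mcA)|$. Changing the cell of an $r$-set changes $H$ by $O(n^{1-r})$.

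Condition on $\xi(\mcA)=\xi_n$, where $\xi_n$ tends to an interior point $\xi$ of $\Delta$. By the argument for~\eqref{extensions}, with $\nu$ in place of the uniform distribution, the conditional distributions are saturated with frequencies depending only on $\xi$. By Lemma~\ref{elimination} and the extended continuous mapping theorem, it therefore suffices to prove that $\xi(\mcA)$ converges in distribution to a law on the interior of $\Delta$.

Fix the 1-types, with proportions $\xi$, and let the other cells follow $\nu$. Then $\mbbE H=nf(\xi)+f_1(\xi)+o(1)$ for polynomials $f,f_1$. Consider the orthogonal (Hoeffding) decomposition of $H-\mbbE H$ with respect to these cells. A component whose cells together involve $j$ elements is $O(n^{1-j})$, and there are $O(n^j)$ of them. So the components with $j\ge3$ have total variance $O(1/n)$. Those with $j=2$ are independent and $O(1/n)$, with total variance $v(\xi)+o(1)$ for a polynomial $v$. Fact~\ref{facts}(a), applied to $2H$, gives uniform integrability. Hence the central limit theorem yields $\mbbE e^{H-\mbbE H}=e^{v(\xi)/2}+o(1)$, uniformly in $\xi$ by compactness.

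Let $\Phi(\xi)=f(\xi)+\mr{Ent}(\xi)+\sum_j\xi_j\log\nu(j)$, shifted so that its maximum is 0. It is analytic in the interior of $\Delta$, and its maximizers form a compact subset $M$ of the interior. By Stirling's formula, $\xi(\mcA)$ lies w.h.p.\ in any given neighbourhood of $M$. Near $M$, the probability that $\xi(\mcA)=\xi$ is proportional to $(g(\xi)+o(1))e^{n\Phi(\xi)}$, with $g$ positive and continuous. The gradient of $\Phi$ along $\Delta$ vanishes on $M$. So, close enough to $M$, the function $e^{n\Phi}$ varies by a factor arbitrarily near 1 over distances $O(1/n)$, and we may replace sums by integrals. It remains to see that the probability measures proportional to $e^{n\Phi}d\xi$ converge weakly.

Let $\chi_0\ge0$ be smooth, equal to 1 near $M$, and compactly supported in the interior. Since $\int\chi_0e^{n\Phi}\ge n^{-O(1)}$, its expansion in Fact~\ref{facts}(d) has a nonzero leading term. For smooth $\chi$, the integral $\int\chi\chi_0e^{n\Phi}$ has such an expansion too and is $O(\int\chi_0e^{n\Phi})$. Hence the quotient of the two integrals converges, as required.
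\hfill$\square$

\section{Failure of convergence}\label{negative}

\noindent
Until Section~\ref{section undecidable} we fix $k\ge3$ and $N\ge k+1$. We first construct two templates $P_0$ and $P_1$ that cannot be distinguished by counting (Lemma~\ref{counting}) but differ in a rounding problem (Lemma~\ref{rounding}). We then define weights for which almost every world is a blow-up of a template with few defects at each element (Proposition~\ref{rough}). For bounded $\beta$ a positive proportion of all pairs are defects, and Proposition~\ref{defect weight} shows that their total weight is the same for both templates up to a bounded factor. The rounding problem then decides which template is seen.

\subsection{Two templates}

A {\em point} is a pair $(i,v)$ with $i\in\mbbZ_N$ and $v\in\mbbF_2^{\mbbZ_N\setminus\{0\}}$. We say that it lies in {\em fibre} $i$. Define the {\em colour} of an ordered pair of points by
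\[
c\big((i,v),(j,v')\big)=
\begin{cases}
(0,\,v+v')&\text{if } i=j,\\
(j-i,\ v_{j-i}+v'_{i-j})&\text{if } i\ne j.
\end{cases}
\]
Note that $c(a,b)$ determines $c(b,a)$, and that $c(a,b)$ is the {\em null colour} $o=(0,\bar0)$ exactly when $a=b$. For $\bar t\in\mbbF_2^{\mbbZ_N}$, let $P_{\bar t}$ be the set of points $(i,v)$ with $\sum_gv_g=t_i$. It has $q=N2^{N-2}$ members. The {\em templates} are $P_0=P_{(0,\ldots,0)}$ and $P_1=P_{(1,0,\ldots,0)}$.

Colours are preserved by the {\em shift} $(i,v)\mapsto(i+1,v)$. They are also preserved by the {\em flip} of a pair $i\ne j$, which changes coordinate $j-i$ throughout fibre $i$ and coordinate $i-j$ throughout fibre $j$. A flip changes $t_i$ and $t_j$, so $P_{\bar t}$ is isomorphic to $P_0$ or $P_1$ according to the parity of $\sum_it_i$. The three flips of a triangle $i,j,l$ give an automorphism that changes two prescribed coordinates in fibre $i$. Using shifts as well, we see that {\em the automorphism group of each template is transitive}.

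A {\em section} is a tuple $(a_1,\ldots,a_N)$ with $c(a_i,a_j)=(j-i,0)$ for all $i\ne j$. It has one point in each fibre, and the coordinates of these points fall into equal pairs. So $P_1$ has no section, while the points $(i,\bar0)$ form a section of $P_0$.

Call a sequence of sets $S_0,\ldots,S_b$ {\em tree-like} if each $S_j\cap\bigcup_{i<j}S_i$, $j\ge1$, is contained in some $S_i$ with $i<j$.

\begin{lem}\label{counting}
\begin{enumerate}
\item[(a)] Let $\bar a$ in $P_t$ and $\bar a'$ in $P_{t'}$ be tuples of the same length, at most $N-2$, with the same colours. Then there is a bijection $g:P_t\to P_{t'}$ such that $\bar ab$ and $\bar a'g(b)$ have the same colours for all $b$.
\item[(b)] Let $S_0,\ldots,S_b$ be tree-like with union $V$ and $|S_j|\le N-1$. Suppose that $G(f)$ depends only on the colours $c(f(x),f(y))$ with $x,y$ in a common $S_j$. Then $\sum_{f:V\to P_t}G(f)$ is the same for $t=0$ and $t=1$.
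\end{enumerate}
\end{lem}

\noindent{\bf Proof.}
(a) After a shift we may assume that the tuples lie in $P_{\bar t}$ and $P_{\bar t'}$ with corresponding entries in the same fibre. Let $I$ be the set of these fibres. For $i\in I$, let $h_i$ be the sum of the vectors of two corresponding entries in fibre $i$. As the colours agree, $h_i$ is well defined, and $(h_i)_{j-i}=(h_j)_{i-j}$ for distinct $i,j\in I$. For $j\notin I$, choose $h_j$ of parity $t_j+t'_j$ with $(h_j)_{i-j}=(h_i)_{j-i}$ for all $i\in I$. This is possible because there are $N-1>|I|$ coordinates. Let $g(j,v)=(j,v+h_j)$.

(b) It suffices to count the maps $f$ with prescribed colours inside every $S_j$. Choose the values of $f$ one at a time, first on $S_0$, then on the rest of $S_1$, and so on. Suppose that $x$ first occurs in $S_j$. As the sequence is tree-like, the earlier elements that share a set with $x$ all lie in $S_j$. There are at most $N-2$ of them and their mutual colours are prescribed. By (a), the number of choices for $f(x)$ depends neither on the earlier choices nor on $t$.
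\hfill$\square$

\medskip
Let $\sigma$ have a binary symbol $R_c$ for each colour $c$ that occurs in $P_0$. A $\sigma$-structure is {\em loop-free} if no atom $R(x,x)$ holds in it. Let $\mcC$ be the set of proper loop-free 2-types. We identify $c(a,b)$ with the type in which $R_{c(a,b)}(x,y)$ and $R_{c(b,a)}(y,x)$ are the only true relational atoms, and from now on we call all members of $\mcC$ colours. In a loop-free structure, $c(x,y)$ denotes the type of $(x,y)$ if $x\ne y$, and $c(x,x)=o$.

For any map $\tau$ from a set to $P_t$, the {\em blow-up} $\mcB_\tau$ is the loop-free structure on that set with $c(x,y)=c(\tau x,\tau y)$. A set of three elements in a loop-free structure is {\em forbidden} if it does not induce a blow-up of $P_0$.

\begin{lem}\label{local}
A loop-free structure with at least three elements has no forbidden triple if and only if it is a blow-up of $P_0$ or $P_1$.
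\end{lem}

\noindent{\bf Proof.}
Blow-ups of $P_1$ have no forbidden triple by Lemma~\ref{counting}(b), as $3\le N-1$. Conversely, suppose that there is no forbidden triple. The first components of the colours sum to zero around every triangle, so they have the form $\pi(y)-\pi(x)$ for a map $\pi$ into $\mbbZ_N$. Choose $x_i$ in each nonempty class $\pi^{-1}(i)$. Choose vectors $v(x_i)$ such that $v(x_i)_{j-i}+v(x_j)_{i-j}$ is the second component of $c(x_i,x_j)$ for $i\ne j$. This is possible since no coordinate occurs in two equations. If $c(x_i,x)=(0,d)$, put $v(x)=v(x_i)+d$.

If $\pi(x)=\pi(x')$, then $c(x',y)$ is determined by $c(x,x')$ and $c(x,y)$ in the same way as for points, since no triple is forbidden. Hence $x\mapsto(\pi(x),v(x))$ preserves all colours. Every $d$ above has even parity, so the image lies in some $P_{\bar t}$.
\hfill$\square$

\subsection{A rounding problem}

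For $\eta>0$ define $J:\mcC\to\mbbR$ by $J(o)=1+\eta$, by $J(0,v)=\eta$ for $v\ne\bar0$, by $J(g,b)=-\eta^2(-1)^b$ for $g\ne0$, and by $J=0$ on colours that do not occur in the templates. For $u\in\mbbR^{P_t}$ put $s_i=\sum_vu_{(i,v)}$ and $\hat u_{ij}=\sum_v(-1)^{v_{j-i}}u_{(i,v)}$, and let
\[
Q_t(u)=\sum_{a,b\in P_t}J(c(a,b))u_au_b=|u|^2+\eta\sum_is_i^2-\eta^2K(u),
\]
where
\begin{equation}\label{K}
K(u)=\sum_{i\ne j}\hat u_{ij}\hat u_{ji}=\sum_{i\ne j}\hat u_{ij}^2-\sum_{\{i,j\}}(\hat u_{ij}-\hat u_{ji})^2.
\end{equation}
Let $\mathbf 1$ be the all-one vector and define
\[
\mu_t(r)=\min\Big\{Q_t\big(m-\tfrac rq\mathbf 1\big):m\in\mbbZ^{P_t},\ \sum_am_a=r\Big\}.
\]
This depends only on $r$ modulo $q$.

\begin{lem}\label{rounding}
For all sufficiently small $\eta>0$ we have $Q_t(u)\ge|u|^2/2$ and $\mu_0(N)<\mu_1(N)$. If $N$ is odd, then also $\mu_1(3N)<\mu_0(3N)$.
\end{lem}

\noindent{\bf Proof.}
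The first claim is clear. By Lemma~\ref{counting}(a), all rows of the matrices of $Q_0$ and $Q_1$ have the same sum. So $Q_t(m-\frac rq\mathbf 1)-Q_t(m)$ depends only on $r$, and we may compare the minima of $Q_t(m)$. The minimizers lie in a finite set independent of $\eta$. For small $\eta$ they therefore first minimize $|m|^2$, then minimize $\sum_is_i^2$, and then maximize $K(m)$. For $r=sN$ with $s\in\{1,3\}$, this means that $m$ is the indicator of a set with $s$ points in each fibre. We compare the maxima of $K$ over such sets.

If $s=1$, the first sum on the right of~\eqref{K} is constant, and the second vanishes exactly when the points form a section. So the maximum is larger for $P_0$.

Let $s=3$ and let $N$ be odd, so $N\ge5$. If the three vectors in fibre $i$ have Hamming distances $d_1,d_2,d_3$, then
\[
\sum_j\hat m_{ij}^2=9(N-1)-4(d_1+d_2+d_3).
\]
The distances are even and positive. Hence $K(m)\le K^*:=N(9(N-1)-24)$, and $K(m)\le K^*-8$ unless all distances in all fibres are 2.

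Suppose that they are all 2. Then the vectors in fibre $i$ are obtained from a vector $z_i$ of the opposite parity by changing one of three coordinates, and every choice of $z_i$ and of three coordinates is possible. Say that $i$ {\em marks} $j$ if $j-i$ is one of these coordinates. The sign of $\hat m_{ij}$ is $(-1)^{(z_i)_{j-i}}$. Its absolute value is 1 if $i$ marks $j$, and 3 otherwise. The points $(i,z_i)$ have total parity $t+N\equiv t+1$.

For $t=0$ these points do not form a section, so $\hat m_{ij}$ and $\hat m_{ji}$ have opposite signs for some pair. The number $3N$ of marks is odd, so they have different absolute values for some pair. The last sum in~\eqref{K} is then at least $4+4$ if these pairs are different, and at least 16 if they coincide. Thus $K(m)\le K^*-8$ for $P_0$.

For $t=1$ we can let the points $(i,z_i)$ form a section. Take the cycle on $\mbbZ_N$ together with the chords $\{i,i+\frac{N-1}2\}$ for $1\le i\le\frac{N-1}2$. Let every $i$ mark its neighbours in this graph, and let 0, the only vertex of degree 2, also mark 2. Exactly one mark is not returned, so $K(m)=K^*-4$. Hence the maximum is larger for $P_1$.
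\hfill$\square$

\subsection{The weights and the likely worlds}

Put $d=(2q)^{-N}$ and $\delta=d/(10N^2)$, and fix $\eta\le1/(128q^2)$ as in Lemma~\ref{rounding}. We then choose, in this order, a large $L$, a small $\eta'\in(0,\eta]$, a large $\beta_0$ and a large $n_0$. For a $k$-type $p$ let
\[
w_0(p)=-L\,[\{x_1,x_2,x_3\}\text{ is a forbidden triple}]-J(c(x_1,x_2))-2\,[x_1\text{ has a loop}],
\]
where brackets denote truth values in $p$ and loops are ignored in the first two terms. Let $B=\{w:\|w-w_0\|_\infty<\eta'\}$. Throughout, $w\in B$, $\beta\ge\beta_0$, $n\ge n_0$, $H=\beta n^{2-k}W_w$, and $\mbbP$ is proportional to $e^H$. {\em Constants in $O(\cdot)$ depend only on $k,N,\eta,L$, and all $o(1)$ terms are uniform in $w$ and $\beta$.}

Deleting the loops at an element that has one raises $H$ by at least $(2-2k\eta')\beta n\ge\beta n$. So there is a loop with probability at most $n2^{|\sigma|}e^{-\beta n}=o(1)$. From now on we condition on $\mcA$ being loop-free.

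Apart from the term with $L$, each tuple contributes at most 2 in absolute value to $W_w$. Hence a recolouring that lowers the number of forbidden triples by $D$ raises $H$ by at least
\begin{equation}\label{gain}
\beta(6LD/n-4kn)\qquad\text{or}\qquad\beta(6LD/n-4k^2),
\end{equation}
according as it changes only the pairs at one element or only one pair. We also note that, for $j$ given pairs,
\begin{equation}\label{switching}
\mbbP(\text{recolouring these pairs can raise $H$ by at least }a)\le|\mcC|^je^{-a}.
\end{equation}

\begin{defin}{\rm
A map $\tau:[n]\to P_t$ is {\em balanced} if every class $\tau^{-1}(a)$ has at least $n/(2q)$ elements. A {\em defect} of $\mcA$ with respect to $\tau$ is a pair that has different colours in $\mcA$ and $\mcB_\tau$. To {\em repair} it is to give it its colour in $\mcB_\tau$. Let $\Omega(\tau)$ be the set of loop-free $\mcA\in\mbW_n$ with at most $\delta n$ defects at each element. Let $\Omega_t$ be the union of $\Omega(\tau)$ over all balanced $\tau:[n]\to P_t$.
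}\end{defin}

\begin{lem}\label{repair}
If $\tau$ is balanced and $\mcA\in\Omega(\tau)$, then repairing a defect raises $H$ by at least $2\beta$.
\end{lem}

\noindent{\bf Proof.}
Let $\{x,y\}$ be the defect. For all but $2\delta n$ of the other elements $z$, neither $\{x,z\}$ nor $\{y,z\}$ is a defect, so $\{x,y,z\}$ is not forbidden after the repair. If in addition $\tau z=\tau x$, then it was forbidden before, because $c(x,z)=o$ and $c(x,y)\ne c(z,y)$. So~\eqref{gain} applies with $D\ge n/(2q)-2-4\delta n\ge n/(4q)$, and it suffices to take $L$ large.
\hfill$\square$

\begin{prop}\label{rough}
$\mbbP(\Omega_0\cup\Omega_1)=1-o(1)$.
\end{prop}

\noindent{\bf Proof.}
Let $\phi$ be the proportion of triples in $[n]^3$ that form a forbidden set, and $\nu$ the proportion of pairs in $[n]^2$ of colour $o$. Then $H/(\beta n^2)$ is within $2\eta$ of $-L\phi-\nu$. A blow-up with nearly equal classes has $\phi=0$ and $\nu=1/q+o(1)$, and there are at most $|\mcC|^{n^2}$ structures. So w.h.p.\ $L\phi+\nu\le1/q+5\eta$, which we now assume.

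{\em A map with few defects.} Since $1/q+5\eta<1/(q-1)$, Fact~\ref{facts}(c) gives at least $c_0n^q$ tuples of length $q$ with no null colour between different entries, where $c_0>0$ is independent of $L$. A random $(q+2)$-tuple contains a forbidden triple with probability at most $(q+2)^3/L$. So the range $X$ of one of these $q$-tuples is such that $X\cup\{x,y\}$ contains a forbidden triple for at most $\varepsilon n^2$ pairs $(x,y)$. Here $\varepsilon=(q+2)^3/(c_0L)$ is as small as we like.

By Lemma~\ref{local}, $X$ is a copy of a template $P_t$, with which we identify it. If $X\cup\{x\}$ has no forbidden triple, the same lemma shows that $x$ has colour $o$ with a unique $\tau x\in X$. Define $\tau x$ arbitrarily otherwise. If $X\cup\{x,y\}$ has no forbidden triple, then $c(x,y)=c(\tau x,\tau y)$. So at most $\varepsilon n^2$ ordered pairs are defects. The class sizes $m_a$ satisfy $\sum_a(m_a/n)^2\le\nu+\varepsilon\le1/q+8\eta$. Hence $|m_a/n-1/q|\le\sqrt{8\eta}$, and $m_a\ge3n/(4q)$.

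{\em Every element fits a point.} Say that $x$ {\em fits} $a\in P_t$ if $c(x,z)\ne c(a,\tau z)$ for fewer than $\delta n/2$ elements $z$. Suppose that $x$ fits no point. Choose $y_a\in\tau^{-1}(a)$ for each $a$, and $z\in[n]$, uniformly and independently. Let $a^*$ be the first point with $c(x,y_{a^*})=o$, or a fixed point if there is none. As $a^*$ is independent of $z$, we have $c(x,z)\ne c(a^*,\tau z)$ with probability at least $\delta/2$. For small $\varepsilon$, with probability at least $\delta/4$ this happens and there is no defect among $z$ and the $y_a$.

In that event $x$, $z$ and the $y_a$ contain a forbidden triple. Otherwise they would form a blow-up in which the $y_a$ represent all points, giving $c(x,z)=c(y_{a^*},z)=c(a^*,\tau z)$. The forbidden triple must contain $x$. Each random element takes each value with probability at most $2q/n$. So $x$ lies in at least $c_1n^2$ forbidden triples, where $c_1>0$ depends only on $q$ and $\delta$.

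After all defects at $x$ are repaired, $x$ lies in at most $\varepsilon n^2$ forbidden triples. For large $L$ this raises $H$ by at least $\beta n$, by~\eqref{gain}. By~\eqref{switching}, such an element exists with probability at most $n|\mcC|^ne^{-\beta n}=o(1)$.

{\em Adjusting the map.} Let $\tau'x$ be a point that $x$ fits, with $\tau'x=\tau x$ when possible. An element with $\tau'x\ne\tau x$ lies on at least $\delta n/2$ defects, so there are at most $2\varepsilon n/\delta\le\delta n/2$ such elements. Hence $\tau'$ is balanced and $\mcA\in\Omega(\tau')$.
\hfill$\square$

\subsection{The weight of the defects}

For a balanced $\tau:[n]\to P_t$, let $m$ be the vector of class sizes, let $m^\circ=\frac nq\mathbf 1$ and $u=m-m^\circ$, and let
\[
\Xi(\tau)=\sum_{\mcA\in\Omega(\tau)}e^{H(\mcA)-H(\mcB_\tau)}.
\]
We now come to the main technical result.

\begin{prop}\label{defect weight}
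Suppose that $N\ge k+2$ or $\beta\ge3\log n$. There is a number $\Psi$, depending on $n,\beta,w$ but not on $t$ or $\tau$, such that $\log\Xi(\tau)=\Psi+O(1+|u|^2)$ for all balanced $\tau$.
\end{prop}

\noindent{\bf Proof.}
Lemma~\ref{repair} gives
\begin{equation}\label{trivial}
0\le\log\Xi(\tau)\le|\mcC|n^2e^{-2\beta}.
\end{equation}
This settles the case $\beta\ge3\log n$. So let $\beta<3\log n$ and $N\ge k+2$.

\smallskip
{\em Step 1: a recursion.} A {\em flaw} is a pair of elements together with a colouring of it that differs from the one in $\mcB_\tau$. For a set $D$ of flaws, let $I_D(\mcA)$ be 1 if $\mcA$ has all of them, and 0 otherwise. For $0<\lambda\le1$, let $\mbbE_\lambda$ denote expectation on $\Omega(\tau)$ with weights $\lambda^{\#\text{defects}}e^H$, and put $\rho(D)=\mbbE_\lambda I_D$. Differentiating the sum of these weights in $\lambda$ gives
\begin{equation}\label{integral}
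\log\Xi(\tau)=\int_0^1\sum_{p}\rho(\{p\})\,\frac{d\lambda}\lambda,
\end{equation}
where $p$ ranges over all flaws. Repairing $D$ is injective, so $\rho(D)\le e^{-2\beta|D|}$ by Lemma~\ref{repair}.

Let $p$ be a flaw on the pair $e$. Let $\mcA^p$ be $\mcA$ with $e$ coloured as in $p$, and let $\mcA^e$ be $\mcA$ with $e$ coloured as in $\mcB_\tau$. Apply Möbius inversion to the contribution of each $k$-tuple to $H$. This gives
\[
H(\mcA^p)-H(\mcA^e)=\log z_p+G_p(\mcA),\qquad G_p=\sum_{\bar x,E}g(p,\bar x,E)I_E.
\]
Here $\log z_p\le-2\beta$ is the value for $\mcA=\mcB_\tau$. The sum is over $k$-tuples $\bar x$ whose range contains $e$, and nonempty sets $E$ of flaws on pairs in $\rng(\bar x)$ other than $e$. The coefficient $g(p,\bar x,E)$ is $O(\beta n^{2-k})$. It depends only on the type of $\bar x$ in $\mcB_\tau$ and on the positions and colours of $p$ and $E$. In particular $G_p=O(\beta)=O(\log n)$.

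For $p\in D$, the bijection $\mcA\mapsto\mcA^p$ yields
\[
\rho(D)=\lambda z_p\,\mbbE_\lambda\Big(I_{D\setminus\{p\}}\Big(1-\sum_{p'\text{ on }e}I_{\{p'\}}\Big)e^{G_p}\,[\mcA^p\in\Omega(\tau)]\Big).
\]
(Both sides are 0 if $D$ has two flaws on one pair.) If $\mcA^p\notin\Omega(\tau)$, then an end of $e$ has $\lfloor\delta n\rfloor$ defects. This has probability at most $2|\mcC|^ne^{-2\beta\lfloor\delta n\rfloor}\le e^{-n}$. So we may drop the last factor, and also all terms of degree above $\sqrt n$ in the exponential series of $e^{G_p}$, with total error $O(\lambda e^{-\sqrt n})$.

A {\em step} from $D\ne\emptyset$ consists of a flaw $p\in D$, optionally a flaw $p'$ on the same pair, and a sequence $(\bar x_1,E_1),\ldots,(\bar x_r,E_r)$ of indices of $G_p$ with $0\le r\le\sqrt n$. It leads to the set $D'$ obtained from $D\setminus\{p\}$ by adding $p'$, if present, and $E_1,\ldots,E_r$. Its {\em coefficient} is
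\[
\co=\pm\frac1{|D|\,r!}\prod_{i=1}^rg(p,\bar x_i,E_i),
\]
with the minus sign if $p'$ is present. Expanding and averaging over $p\in D$, we get
\begin{equation}\label{recursion}
\rho(D)=\sum_{\text{steps from }D}\lambda z_p\,\co\cdot\rho(D')+O(\lambda e^{-\sqrt n}).
\end{equation}

\smallskip
{\em Step 2: iteration.} A {\em history} $h$ of length $\ell$ consists of an ordered pair, a flaw $p_0$ on it, and $\ell$ successive steps $\{p_0\}=D_0,D_1,\ldots,D_\ell$. It is {\em finished} if $D_\ell=\emptyset$. Let $\co(h)$ and $z(h)$ be the products of the coefficients and of the numbers $z_p$ of its steps. Let $b$ be the total number of tuples $\bar x_i$ in $h$ and $v$ the number of elements that occur in $h$. Reading $h$ in order, each tuple contains a pair that has already occurred. So it has $k-2-j$ new elements for some $j\ge0$, which we call its {\em loss}. The {\em excess} $\ex(h)$ is the sum of the losses.

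Put $Y=2(3q)^k$. We claim that, for $2\le v_0\le n/\beta$,
\begin{equation}\label{key}
\sum_{h\text{ of length }\ell,\ v\le v_0}|\co(h)|\,e^{-\beta\ell}\,\beta^{-|D_\ell|}\,Y^b\Big(\frac n{\beta v_0}\Big)^{\ex(h)}\le|\mcC|n^2\omega^\ell,
\end{equation}
where $\omega=O(\beta e^{-\beta})$. This is clear for $\ell=0$, so consider the effect of one more step.

The choice of $p$ is cancelled by $1/|D|$, and its removal contributes $\beta e^{-\beta}$. There are at most $|\mcC|$ options for $p'$. There are $O(n^{k-2})$ tuples of loss 0. For these, $E_i$ contains a flaw at a new element, which contributes a factor $1/\beta$. There are $O(v_0^jn^{k-2-j})$ tuples of loss $j\ge1$, and each contributes $(n/(\beta v_0))^j$. So the sum over one index $(\bar x_i,E_i)$ is at most
\[
Y\cdot O(\beta n^{2-k})\cdot n^{k-2}\Big(\beta^{-1}+\sum_{j\ge1}\beta^{-j}\Big)=O(1).
\]
Because of the factor $1/r!$, the sum over $r$ is $O(1)$ too. This proves~\eqref{key}. We take $\beta_0$ so large that $\omega\le1/2$ and $\omega\beta^2\le1$.

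Now iterate~\eqref{recursion} $T=\lceil\log^2n\rceil$ times in~\eqref{integral}, using $\rho(\emptyset)=1$. The histories that arise have $b\le T\sqrt n$, so $v\le2+kb\le n/\beta$. Since $\rho(D)\le\beta^{-|D|}$ and $z_p\le e^{-\beta}$, the unfinished ones contribute $O(\lambda n^2\omega^T)=\lambda\cdot o(1)$ to $\sum_p\rho(\{p\})$, by~\eqref{key}. The absolute coefficients of the steps from any one set sum to $n^{O(1)}$. So the error terms contribute at most $\lambda n^{O(T)}e^{-\sqrt n}=\lambda\cdot o(1)$. Each initial flaw is counted with two orderings of its pair. Integrating, we obtain
\begin{equation}\label{series}
\log\Xi(\tau)=\sum_{h\text{ finished},\ \ell\le T}\frac{\co(h)z(h)}{2\ell}+o(1).
\end{equation}

\smallskip
{\em Step 3: dependence on the class sizes.} Rename the elements of a history as $1,\ldots,v$ in order of first occurrence. This gives its {\em shape} $s$, and $\tau$ gives a map $f:[v]\to P_t$. The coefficient depends only on $s$ and $f$. We allow all colours in the flaws of a shape, and put $\co(s,f)=0$ if one of them is the colour prescribed by $f$. Then the set of shapes does not depend on $t$ or $\tau$. The sum in~\eqref{series} is
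\[
\Psi_t(m)=\sum_s\sum_{f:[v]\to P_t}\frac{\co(s,f)}{2\ell}\,z(s,f,m)\prod_{a\in P_t}(m_a)_{|f^{-1}(a)|}.
\]
Sort the tuples that contain a given pair by their equalities and their images under $\tau$. This writes each $\log z_p$ as $\beta n^{2-k}$ times a polynomial in $m$ of degree at most $k-2$ with bounded coefficients. Thus, for fixed $n$, $\Psi_t$ is an entire function of $m\in\mathbb C^{P_t}$. It is invariant under the automorphisms of $P_t$.

Consider the polydisc $\|m-m^\circ\|_\infty\le\kappa n$. It contains the class sizes of a balanced map, where $z_p\le e^{-2\beta}$, and $\log z_p$ varies on it by $O(\kappa\beta)$. So for a small constant $\kappa>0$ we have $|z_p|\le e^{-\beta}$ on the polydisc. There, each term of $\Psi_t$ is at most $|\co(s,f)|e^{-\beta\ell}n^v$ in absolute value.

For a balanced $\tau$, each $(s,f)$ with nonzero coefficient comes from at least $(n/(3q))^v$ histories. We apply~\eqref{key} with $v_0=2+kb$ and sum over $\ell\ge1$. By the choice of $Y$ we get, for all $b,j\ge0$,
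\begin{equation}\label{shapes}
\sum_{\substack{s\text{ has $b$ tuples}\\ \ex(s)\ge j}}\ \sum_f|\co(s,f)|e^{-\beta\ell}n^v
=O\bigg(\omega n^22^{-b}\Big(\frac{\beta(2+kb)}n\Big)^j\bigg).
\end{equation}
Taking $j=0$ shows that $\Psi_t=O(n^2)$ on the polydisc. By transitivity, the gradient of $\Psi_t$ at $m^\circ$ is a multiple of $\mathbf 1$, and $\sum_au_a=0$. So Cauchy's estimates give
\begin{equation}\label{Cauchy}
\Psi_t(m)=\Psi_t(m^\circ)+O(|u|^2)\quad\text{if }\|u\|_\infty\le\kappa n/2.
\end{equation}

\smallskip
{\em Step 4: comparing the templates.} We show that $\Psi_0(m^\circ)-\Psi_1(m^\circ)=O(1)$. Put $M=n/q$, and let $\iota(f)$ be the number of pairs $x<y$ with $f(x)=f(y)$. At $m^\circ$ the product of falling factorials is $M^v\prod_y(1-i_y/M)$, where $i_y$ counts the $x<y$ with $f(x)=f(y)$. By the Bonferroni inequalities it is within $M^vv^2/M$ of $M^v$, and within $M^vv^4/M^2$ of $M^v(1-\iota(f)/M)$.

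We replace this product by 0 if $\ex(s)\ge2$, by $M^v$ if $\ex(s)=1$, and by $M^v(1-\iota(f)/M)$ if $\ex(s)=0$. By~\eqref{shapes} with $j=2,1,0$ respectively, this changes $\Psi_t(m^\circ)$ by
\[
O\Big(\omega\beta^2\sum_b2^{-b}(2+kb)^4\Big)=O(1).
\]
It remains to see that, after the replacement, each shape contributes the same for both templates.

Let $S_0$ be the initial pair of the shape and $S_1,\ldots,S_b$ the ranges of its tuples. At $m^\circ$ the falling factorials in $\log z_p$ depend only on which points coincide, and hence only on colours. By Lemma~\ref{counting}(a), $z_p$ then depends only on the colour of $p$ and the colour that $f$ gives to its pair, and not on $t$. So $\co(s,f)z(s,f,m^\circ)$ is a function of the colours of $f$ inside the sets $S_j$, and it is the same function for both templates.

If $\ex(s)=0$, then each $S_j$ with $j\ge1$ meets the earlier sets exactly in the pair of a flaw, and this pair lies in one earlier set. So the sequence is tree-like. To handle a term $[f(x)=f(y)]$ of $\iota(f)$, add $x$ to all the sets. The sequence stays tree-like, and $x,y$ now lie in a common set. If $\ex(s)=1$, then one tuple has loss 1, and it contains at most one old element outside its pair. Adding that element to all the sets gives a tree-like sequence. In every case the sets have at most $k+1\le N-1$ elements, so Lemma~\ref{counting}(b) applies.

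Let $\Psi=\Psi_0(m^\circ)$. For $\|u\|_\infty\le\kappa n/2$ the proposition follows from~\eqref{series}, \eqref{Cauchy} and Step~4. For other $u$, both $\Psi$ and, by~\eqref{trivial}, $\log\Xi(\tau)$ are $O(n^2)=O(|u|^2)$.
\hfill$\square$

\subsection{Oscillation}

\begin{prop}\label{winner}
Suppose that $N\ge k+2$ or $\beta\ge3\log n$, and let $n\equiv r\pmod q$. If $\mu_t(r)<\mu_{1-t}(r)$, then $\mbbP(\Omega_{1-t})=O(e^{-c_2\beta})$ for a constant $c_2>0$. If $r=0$, then $\mbbP(\Omega_1)=O(\mbbP(\Omega_0))$.
\end{prop}

\noindent{\bf Proof.}
Let $\mcA\in\Omega(\tau)$ with $\tau$ balanced. The number of $z$ with $c(x,z)\ne c(y,z)$ is at most $2\delta n$ if $\tau x=\tau y$, and at least $n/(2q)-2\delta n$ otherwise. So $\mcA$ determines the classes of $\tau$, and it lies in $\Omega(\tau)$ for at most $q!$ balanced maps into $P_t$. Up to a bounded factor, the total weight of $\Omega_t$ is therefore
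\begin{equation}\label{total}
\sum_m\frac{n!}{\prod_am_a!}\,e^{H(\mcB_\tau)}\,\Xi(\tau),
\end{equation}
where $m$ ranges over the class sizes of balanced maps and $\tau$ is any map with these sizes.

By Taylor's formula for $\log\Gamma$, the logarithm of the multinomial coefficient is a number depending only on $n$, plus $O(|u|^2/n)$. The contribution of $w_0$ to $H(\mcB_\tau)$ is $-\beta Q_t(m)=-\beta Q_t(m^\circ)-\beta Q_t(u)$, and $Q_0(m^\circ)=Q_1(m^\circ)$. The contribution of $w-w_0$ is $\beta n^{2-k}$ times a polynomial in $m$ of degree at most $k$ with coefficients $O(\eta')$. Its value at $m^\circ$ is independent of $t$ by Lemma~\ref{counting}(b), and its gradient there is orthogonal to $u$ by transitivity. With Proposition~\ref{defect weight}, the term of $m$ in~\eqref{total} is thus
\[
A\exp\Big(-\beta Q_t(u)+O\big(1+(1+\eta'\beta)|u|^2\big)\Big),
\]
where $A$ does not depend on $t$ or $m$.

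Choose $\zeta\in(0,1/4)$ such that $(1+\zeta)\mu_t(r)<(1-2\zeta)\mu_{1-t}(r)$ whenever $\mu_t(r)<\mu_{1-t}(r)$. Since $|u|^2\le2Q_t(u)$, for small $\eta'$ and large $\beta_0$ the error in the exponent is at most $\zeta\beta Q_t(u)+O(1)$. For a lower bound on~\eqref{total} we keep one term with $Q_t(u)=\mu_t(r)$. For an upper bound we use that $\sum_ue^{-\zeta\beta|u|^2/2}=O(1)$. So~\eqref{total} lies between
\[
Ae^{-(1+\zeta)\beta\mu_t(r)-O(1)}\quad\text{and}\quad Ae^{-(1-2\zeta)\beta\mu_t(r)+O(1)}.
\]
Both claims follow, since $\mu_0(0)=\mu_1(0)=0$.
\hfill$\square$

\medskip
Let $\theta(x_1,\ldots,x_N)$ be the conjunction of literals which says that $c(x_i,x_j)=(j-i,0)$ for all $i\ne j$. Let the sentence $\chi$ be the arithmetic mean of $\theta$ over tuples of distinct elements. By symmetry, $\mbbP(\theta(1,\ldots,N))$ is the expected value of $\chi$.

For $\mcA\in\Omega(\tau)$, a proportion at most $N^2\delta=d/10$ of all $N$-tuples contain a defect. A balanced blow-up of $P_0$ has at least $dn^N$ solutions of $\theta$, and a blow-up of $P_1$ has none. So for large $n$,
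\begin{equation}\label{gap}
\mcA(\chi)\ge0.8\,d\ \text{ on }\Omega_0\qquad\text{and}\qquad\mcA(\chi)\le0.2\,d\ \text{ on }\Omega_1.
\end{equation}
If $\beta\ge3\log n$ then, by Lemma~\ref{repair}, \eqref{switching} and Proposition~\ref{rough}, w.h.p.\ $\mcA$ is a balanced blow-up with no defects at all. In that case $\exists\bar x\,\theta$ holds exactly when $\mcA\in\Omega_0$.

\medskip
\noindent{\bf Proof of Theorem~\ref{oscillation}.}
Let $N\ge k+2$ be odd. By Lemma~\ref{rounding} and Propositions~\ref{rough} and~\ref{winner}, the set $\Omega_0$ has probability $1-O(e^{-c_2\beta})-o(1)$ if $n\equiv N$, and $\Omega_1$ has such a probability if $n\equiv3N$. The function $\max(0,x-y)$ is expressed by $\neg(x\to y)$, and $\min(1,x+y)$ by $\neg x\to y$. So there is a sentence $\psi$ with value $\min(1,\lceil2/d\rceil\max(0,\mcA(\chi)-0.2d))$. By~\eqref{gap} it has value 1 on $\Omega_0$ and 0 on $\Omega_1$. The theorem follows with $c=d/3$.
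\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{size of queries}(ii).}
Let $N=k+1$ and $w\in B$. The standard semantics has $\beta=n^{k-2}\ge3\log n$ for large $n$. For $n\equiv N\pmod q$, w.h.p.\ $\mcA$ is a blow-up of $P_1$, so the probability of $\theta(1,\ldots,N)$ tends to 0. For $n\equiv0\pmod q$, Propositions~\ref{rough} and~\ref{winner} show that $\mbbP(\Omega_0)$ stays bounded away from 0. By~\eqref{gap}, so does the probability of $\theta(1,\ldots,N)$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{domain aware}(ii).}
Let $k=3$ and $N=5$. Take one soft constraint for each loop-free 3-type $p$ in which not all variables are equal. It is the conjunction of the equality literals of $p$ and of those literals $(\neg)R(x_i,x_j)$ of $p$ for which $p$ says $x_i\ne x_j$. Give it weight $w(p)$, where $w\in\beta_0B$. The domain-size aware semantics divides all these weights by $n$, and loops have no influence. So the structure obtained by erasing loops has the distribution $\mbbP_n^{w,2}$ conditioned on being loop-free. The query $\theta(1,\ldots,N)$ mentions no loop, and the projection of $\beta_0B$ is open. Hence Theorem~\ref{oscillation} gives the result.
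\hfill$\square$

\subsection{Undecidability}\label{section undecidable}

\noindent{\bf Proof of Theorem~\ref{undecidable}.}
It is undecidable whether an integer polynomial $g(x_1,\ldots,x_r)$ has a root in $\mbbN^r$ \cite{Mat}. Given $g$, take unary symbols $X_1,\ldots,X_r,U,V$, and let $x_1,\ldots,x_r,u,v$ be the sizes of their interpretations. Put
\[
E=\Big(u+v+\sum_ix_i\Big)\Big(g(\bar x)^2+(n-u)+(n-2v)^2\Big),
\]
which is a nonnegative integer. Every monomial of $n^2E$ counts the solutions of a conjunction of atoms in distinct variables, with an atom $y=y$ for each factor $n$. So we can compute an MLN with integer weights whose distribution is proportional to $e^{-n^2E}$.

There are $2^{O(n)}$ structures, and $E=0$ for the one in which all relations are empty. So w.h.p.\ $E=0$, and all structures with $E=0$ are equally likely. If $g$ has no root, there is no other such structure and the zero-one law holds. If $g$ has a root, there is still no other such structure for odd $n$. For large even $n$ there are at least $\binom n{n/2}$ others, and in all of them $U$ holds everywhere. The probability of $U(1)$ then tends to 0 along odd $n$ and to 1 along even $n$.
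\hfill$\square$

\section{Conclusion}

\noindent
We have asked whether the asymptotic theory of directed graphical models has a counterpart for Markov logic networks. It does, for almost all weights, when the soft constraints have two variables or when the weights are scaled down so far that they no longer affect the relations between individuals. In all other cases convergence can fail on an open set of weights. For such a network, the answer to a query on one large domain can be the opposite of the answer on a domain with boundedly many more elements, however precisely the weights have been learned. What survives under the standard semantics is the generic convergence of ground queries that are no larger than the soft constraints.

Two questions remain open. Our counterexamples use many binary symbols, and we do not know whether robust oscillation occurs with a single symmetric binary relation. Also, the oscillation that we found is governed by residues of $n$. We do not know whether, for almost all weights, the probabilities of queries are always asymptotic to almost periodic functions of $n$.

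\end{document}
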